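\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Exponentially many blow-ups of odd cycles are determined by their spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koval and Kwan proved that exponentially many $n$-vertex graphs are determined
by the spectrum of their adjacency matrix. We give a short, self-contained proof
of this theorem. Our graphs are blow-ups of odd cycles. The rank and the odd
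girth force any graph with the same spectrum to be a blow-up of the same cycle,
up to isolated vertices. The sizes of the parts can then be read from two
coefficients of the characteristic polynomial and its reduction modulo $16$.
\end{abstract}

\maketitle

\section{Introduction}

How much of an object can be recovered from its eigenvalues? For planar domains
this is Kac's question about hearing the shape of a drum~\cite{Kac}. For graphs
it goes back to G\"unthard and Primas~\cite{GP}, and Collatz and
Sinogowitz~\cite{CS} soon showed that two different graphs can have the same
eigenvalues. Such coincidences are nevertheless expected to be rare.

\begin{definition}
Write $\mathrm A(G)$ for the adjacency matrix of a simple graph $G$. The
eigenvalues of $\mathrm A(G)$, with multiplicity, form the \emph{spectrum} of
$G$. We call $G$ \emph{determined by its spectrum} (\emph{DS}) if every graph
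with the same spectrum is isomorphic to $G$.
\end{definition}

\begin{conjecture}[van Dam and Haemers~\cite{vDH,Hae}]\label{conj}
A $(1-o(1))$-fraction of the unlabelled graphs on $n$ vertices are DS.
\end{conjecture}

Xiang~\cite{Xia} has recently proved the variant of Conjecture~\ref{conj} in
which the spectrum of the complement is also given, but for the spectrum alone
far less is known. Disjoint unions of complete graphs give $e^{c\sqrt n}$ DS
graphs~\cite{vDH}, and this was the best order of growth available until Koval
and Kwan~\cite{KK} obtained a bound of the form $e^{cn}$. To our knowledge, that
bound has not been superseded (see also~\cite{LV}). Its proof passes through the
Laplacian and signless Laplacian spectra, and uses the matrix-tree theorem, the
Cameron--Goethals--Seidel--Shult theorem~\cite{CGSS}, the distribution of primes
in arithmetic progressions, and a long case analysis. Here we prove the same
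theorem using only elementary linear algebra.

\begin{theorem}\label{thm:main}
For every $n\ge2$, at least $e^{0.03n}$ unlabelled graphs on $n$ vertices are
determined by their spectrum.
\end{theorem}

\begin{remark}
The constant in \cite{KK} is $0.01$, for large $n$. Counting our graphs a little
more carefully gives $0.14$ for large $n$; see Remark~\ref{rem:constant}.
\end{remark}

The construction takes an odd cycle and replaces each vertex by an independent
set. One of these sets has size $2$, and the others have size $1$ or $5$, in any
pattern that is symmetric about the set of size $2$. We show that all these
graphs are DS, and that they remain so when isolated vertices are added.

\subsection{Further directions}
There are fewer than $2^n$ blow-ups of cycles with at most $n$ vertices, so this
family cannot give a superexponential bound. It would be interesting to find a
larger class of invertible adjacency matrices that can play the role of the odd
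cycle in Section~\ref{sec:localise}. One may also ask whether almost all
$n$-vertex blow-ups of odd cycles are DS.

\section{Proof overview}

Throughout, $\ell\ge5$ is an odd integer, $C_\ell$ is the cycle with vertices
$0,1,\dots,\ell-1$ (read modulo $\ell$), and $A=\mathrm A(C_\ell)$. As in
\cite{KK}, there are two steps. We first \emph{localise}, confining all graphs
with a given spectrum to an explicit class, and we then \emph{decode} within
that class.

\subsection{Blow-ups of odd cycles}

\begin{definition}
A \emph{weighting} is a sequence $w=(w_0,\dots,w_{\ell-1})$ of positive
integers. An \emph{$\ell$-blow-up} with weighting $w$ is a graph obtained as
follows. Take disjoint sets $V_0,\dots,V_{\ell-1}$ with $|V_i|=w_i$, join every
vertex of $V_i$ to every vertex of $V_{i+1}$ for each $i$ modulo $\ell$, and add
any number of isolated vertices (possibly none). We write
\[
f_w(x)=\det(xI-WA),\qquad\text{where }W=\operatorname{diag}(w_0,\dots,w_{\ell-1}).
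\]
\end{definition}

We will see that $f_w$ is the characteristic polynomial of the blow-up, up to a
power of $x$. Rotating $w$ (that is, shifting it cyclically) changes neither
$f_w$ nor the isomorphism class of the blow-up.

\begin{lemma}\label{lem:localise}
Every graph with the same spectrum as an $\ell$-blow-up is an $\ell$-blow-up.
\end{lemma}

The proof is in Section~\ref{sec:localise}. The spectrum guarantees an induced
$\ell$-cycle, and this cycle already accounts for the whole rank of the
adjacency matrix. Every other vertex is then forced to be isolated or to copy a
vertex of the cycle.

\begin{remark}
The ingredients of this step are familiar. The length of a shortest odd cycle is
a classical spectral invariant, used for example to show that odd lollipops and
odd suns are DS~\cite{HLZ,Bou}. Recovering a graph from an invertible principal
submatrix of full rank is the method of \emph{basic subgraphs}, or star
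complements; see Ellingham~\cite{Ell} and Stani\'c~\cite{Sta}. The analogous
graphs for $\ell=3$ are complete tripartite graphs with isolated vertices, whose
spectral determination was studied by Ma and Ren~\cite{MR}.
\end{remark}

\subsection{Nice weightings}

\begin{definition}
A weighting $w$ is \emph{nice} if $w_0=2$ and $w_i=w_{\ell-i}\in\{1,5\}$ for all
$1\le i\le\ell-1$.
\end{definition}

For example, $w=(2,5,1,1,5)$ is nice, and $f_w(x)=x^5-31x^3+145x-100$.

\begin{lemma}\label{lem:decode}
Let $w$ be a nice weighting, and let $u$ be any weighting with $f_u=f_w$. Then
$u$ is a rotation of $w$.
\end{lemma}

The proof is in Section~\ref{sec:decode}. The two lowest coefficients of $f_u$
determine how often each weight occurs. Modulo $16$, the polynomial $f_u$ is
affine-linear in the indicator vector of the $5$s, and it reveals how many $5$s
lie at each distance from the $2$. For a symmetric pattern this is all we need.
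Theorem~\ref{thm:main} is deduced from the two lemmas in
Section~\ref{sec:count}.

\begin{remark}
The idea of using one exceptional vertex of a long cycle as an origin, and of
discarding interactions among the other marked vertices by divisibility, is due
to Koval and Kwan~\cite{KK}. They apply it inductively to weighted closed walks
in a cycle with leaves attached. Here it takes the form of a single determinant
expansion.
\end{remark}

\section{Preliminaries}

The \emph{rank} of a graph is the rank of its adjacency matrix. The \emph{odd
girth} of a non-bipartite graph is the length of a shortest odd cycle.

\begin{fact}\label{fact:invariants}
The spectrum of a graph $G$ determines its number of vertices, its rank, whether
it has an odd cycle, and if so its odd girth.
\end{fact}

\begin{proof}
As $\mathrm A(G)$ is symmetric, its rank is the number of nonzero eigenvalues.
The sum of the $j$-th powers of the eigenvalues is the trace of
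$\mathrm A(G)^j$, which counts closed walks of length $j$. Finally, a shortest
closed walk of odd length is a cycle.
\end{proof}

Write $\phi(G)=\det(xI-\mathrm A(G))$, and let $p_j$ be this polynomial for the
path with $j$ vertices. Thus $p_0=1$, $p_1=x$ and $p_{j+1}=xp_j-p_{j-1}$.

\begin{fact}\label{fact:paths}
We have
\begin{enumerate}
\item $p_{\ell-1}(0)=\pm1$;
\item $(z-z^{-1})\,p_{j-1}(z+z^{-1})=z^j-z^{-j}$ for all $j\ge1$;
\item $\det A=2$.
\end{enumerate}
\end{fact}

\begin{proof}
Parts (1) and (2) follow by induction from the recurrence, since $\ell-1$ is
even. For (3), an odd cycle has no perfect matching, so the only permutations
contributing to $\det A$ are $i\mapsto i+1$ and $i\mapsto i-1$. Both are even.
\end{proof}

\begin{lemma}\label{lem:spectrum}
An $n$-vertex $\ell$-blow-up $G$ with weighting $w$ satisfies
$\phi(G)=x^{n-\ell}f_w(x)$. Its rank and its odd girth are both equal to $\ell$.
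\end{lemma}

\begin{proof}
Let $N$ be the $\ell\times n$ matrix whose $i$-th row is the indicator vector of
$V_i$. Then $\mathrm A(G)=(N^TA)N$ and $N(N^TA)=WA$. These two products have the
same nonzero eigenvalues, with multiplicity, which gives the formula. Since $WA$
is invertible, $G$ has rank $\ell$. Finally, $G$ contains an $\ell$-cycle, and
any odd cycle of $G$ projects to a closed walk of the same length in $C_\ell$,
so has length at least $\ell$.
\end{proof}

\section{Localising with the rank and the odd girth}\label{sec:localise}

\begin{proof}[Proof of Lemma~\ref{lem:localise}]
Let $H$ have the same spectrum as an $\ell$-blow-up. By
Fact~\ref{fact:invariants} and Lemma~\ref{lem:spectrum}, $H$ has rank $\ell$ and
odd girth $\ell$. Fix an $\ell$-cycle $C=c_0c_1\dots c_{\ell-1}$ in $H$. It is
induced, since a chord would create a shorter odd cycle.

The principal submatrix of $\mathrm A(H)$ on $C$ is the invertible matrix $A$.
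So the $\ell$ columns of $\mathrm A(H)$ indexed by $C$ are independent, and
therefore span all the columns. Consequently:
\begin{itemize}
\item[$(*)$] a vertex with no neighbours in $C$ is isolated, and two vertices
with the same neighbours in $C$ have the same neighbours in $H$.
\end{itemize}

\begin{claim}\label{claim:neighbours}
If a vertex $v$ is not isolated, then its neighbours in $C$ are exactly
$c_{i-1}$ and $c_{i+1}$, for some $i$.
\end{claim}

\begin{proof}
We may assume that $v\notin C$, and by $(*)$ it has a neighbour in $C$. Suppose
it has just one. Expanding along the row and then the column of $v$, we see that
the principal submatrix on $C\cup\{v\}$ has determinant $-p_{\ell-1}(0)\ne0$.
This is impossible, as $H$ has rank $\ell$.

So $v$ has at least two neighbours in $C$. Any two of them cut $C$ into an arc
of odd length and an arc of even length. The odd arc forms an odd cycle with
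$v$, so it has length at least $\ell-2$, and the even arc has length $2$. Thus
the neighbours of $v$ in $C$ are pairwise at distance $2$ along $C$. There
cannot be three of them, because the pairs $\{i,i+2\}$ are themselves the edges
of an $\ell$-cycle, which contains no triangle.
\end{proof}

Let $V_i$ be the set of vertices whose neighbours in $C$ are exactly $c_{i-1}$
and $c_{i+1}$. These sets are disjoint, $c_i\in V_i$, and by
Claim~\ref{claim:neighbours} all remaining vertices are isolated. By $(*)$, a
vertex of $V_i$ is adjacent to a vertex $v\in V_j$ if and only if $c_i$ is
adjacent to $v$, that is, if and only if $i\equiv j\pm1\pmod\ell$. So $H$ is an
$\ell$-blow-up.
\end{proof}

\section{Decoding a nice weighting}\label{sec:decode}

\begin{proof}[Proof of Lemma~\ref{lem:decode}]
Let $S=\{i:w_i=5\}$ and $s=|S|$, and write
$U=\operatorname{diag}(u_0,\dots,u_{\ell-1})$. We first find the weights, and
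then their positions.

\begin{claim}\label{claim:weights}
One entry of $u$ equals $2$, exactly $s$ entries equal $5$, and the rest
equal $1$.
\end{claim}

\begin{proof}
The constant term of $f_u$ is $\det(-UA)$, and the coefficient of $x$ is the sum
of the principal minors of $-UA$ of order $\ell-1$. Deleting a vertex from
$C_\ell$ leaves a path, so these two coefficients are
\[
-2\prod_iu_i\qquad\text{and}\qquad
p_{\ell-1}(0)\Big(\prod_iu_i\Big)\sum_i\frac1{u_i}.
\]
Since $f_u=f_w$ and $p_{\ell-1}(0)\neq0$, we obtain $\prod_iu_i=2\cdot5^s$ and
$\sum_i1/u_i=\sum_i1/w_i$.

Let $g(a)=1-1/a$. Then $g(1)=0$, and $g(a)+g(b)-g(ab)=g(a)g(b)>0$ for $a,b\ge2$.
Splitting every $u_i$ into its prime factors therefore gives
\[
\sum_ig(u_i)\le g(2)+s\,g(5)=\sum_ig(w_i),
\]
with strict inequality if some $u_i$ is composite. But we have just seen that
the two sides are equal. So each $u_i$ is $1$ or a prime, and the claim follows
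from $\prod_iu_i=2\cdot5^s$.
\end{proof}

Rotate $u$ so that $u_0=2$, and let $T=\{i:u_i=5\}$. Then $S$ and $T$ are
subsets of $\{1,\dots,\ell-1\}$ of size $s$, and we must show that $T=S$.
Congruences between polynomials are understood coefficient by coefficient.

\begin{claim}\label{claim:congruence}
We have
$\displaystyle\sum_{i\in T}p_{i-1}p_{\ell-1-i}\equiv
\sum_{i\in S}p_{i-1}p_{\ell-1-i}\pmod 4$.
\end{claim}

\begin{proof}
Row $i$ of $xI-UA$ is $u_i$ times row $i$ of $xI-A$, plus $(1-u_i)x$ times row
$i$ of $I$. By multilinearity of the determinant,
\[
f_u(x)=\sum_{R\subseteq\{0,\dots,\ell-1\}}x^{|R|}
\Big(\prod_{i\in R}(1-u_i)\Big)\Big(\prod_{i\notin R}u_i\Big)\,\phi(C_\ell-R).
\]
The term indexed by $R$ vanishes unless $R\subseteq T\cup\{0\}$, and it is
divisible by $16$ if $R$ contains two elements of $T$. The remaining terms are
as follows, where $i$ ranges over $T$:
\[
\begin{array}{c|cccc}
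R&\emptyset&\{0\}&\{i\}&\{0,i\}\\ \hline
\text{term}\rule{0pt}{2.6ex}&2\cdot5^s\,\phi(C_\ell)&-5^s\,x\,p_{\ell-1}&
-8\cdot5^{s-1}\,x\,p_{\ell-1}&4\cdot5^{s-1}\,x^2\,p_{i-1}p_{\ell-1-i}
\end{array}
\]
The terms of the first three kinds add up to a polynomial $h$ that depends only
on $\ell$ and $s$. Since $4\cdot5^j\equiv4\pmod{16}$ for all $j\ge0$, we get
\[
f_u\equiv h+4x^2\sum_{i\in T}p_{i-1}p_{\ell-1-i}\pmod{16}.
\]
The same formula holds for $f_w$, with the same $h$ and with $S$ in place of
$T$. Subtracting the two proves the claim.
\end{proof}

Now substitute $x=z+z^{-1}$ in Claim~\ref{claim:congruence} and multiply by
$(z-z^{-1})^2$, to obtain a congruence modulo $4$ in $\mathbb Z[z,z^{-1}]$. By
Fact~\ref{fact:paths}(2), the summand $p_{i-1}p_{\ell-1-i}$ becomes
\[
(z^i-z^{-i})(z^{\ell-i}-z^{i-\ell})=z^\ell+z^{-\ell}-z^{\ell-2i}-z^{2i-\ell}.
\]
For each $1\le j\le\ell-1$, comparing the coefficients of $z^{\ell-2j}$ gives
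\[
|T\cap\{j,\ell-j\}|\equiv|S\cap\{j,\ell-j\}|\pmod4.
\]
Both sides lie in $\{0,1,2\}$, so they are equal. As $w$ is nice, the right-hand
side is $2$ if $j\in S$ and $0$ otherwise. Hence $j\in T$ if and only if
$j\in S$, and so $u=w$.
\end{proof}

\section{Counting the graphs}\label{sec:count}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The empty and complete graphs are DS, because the spectrum determines the number
of edges (half the sum of the squared eigenvalues). This settles $2\le n\le21$,
where $e^{0.03n}<2$.

For $n\ge22$, let $m=\lfloor(n-2)/10\rfloor\ge2$ and $\ell=2m+1$. There are
$2^m$ nice weightings $w$ of length $\ell$, and each has
$\sum_iw_i\le2+10m\le n$. Let $G_w$ be the $\ell$-blow-up with weighting $w$
that has exactly $n$ vertices.

Suppose that $H$ has the same spectrum as $G_w$. By Lemma~\ref{lem:localise},
$H$ is an $n$-vertex $\ell$-blow-up with some weighting $u$. By
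Lemma~\ref{lem:spectrum} we have $f_u=f_w$, so by Lemma~\ref{lem:decode}, $u$ is
a rotation of $w$. Thus $H\cong G_w$, and $G_w$ is DS.

If $w,w'$ are nice and $G_w\cong G_{w'}$, then in the same way $w'$ is a
rotation of $w$. Both have their only $2$ in position $0$, so $w'=w$. We have
therefore found $2^m$ non-isomorphic DS graphs on $n$ vertices. Since
$m\ge(n-11)/10\ge n/20$, we have $2^m\ge e^{0.03n}$.
\end{proof}

\begin{remark}\label{rem:constant}
We may also let $m$ vary, since different values of $m$ give different odd
girths. For $n\ge14$, every sequence $(w_1,\dots,w_m)$ of $1$s and $5$s with sum
$k=\lfloor n/2\rfloor-1$ then gives a different $n$-vertex DS graph, which is
connected when $n$ is even. The number $a_k$ of these sequences satisfies
$a_k=a_{k-1}+a_{k-5}$, so it has order $\rho^k$, where $\rho=1.3247\ldots$ is
the positive root of $t^5=t^4+1$. As $\frac12\log\rho>0.14$, there are at least
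$e^{0.14n}$ DS graphs on $n$ vertices for all large $n$.
\end{remark}

\end{document}
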